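\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
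\newcommand{\bw}{\mathbf w}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bLambda}{\boldsymbol\Lambda}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Semistable components of the nilpotent cone]{Semistable components of the global nilpotent cone: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bozec's numerical criterion for an irreducible component of the global nilpotent cone to meet the semistable locus. It uses no moduli of chains, and works in genus $\ge1$ and in any characteristic.

\noindent\emph{Keywords:} Higgs sheaves, Jordan types, Harder--Narasimhan filtrations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g$. The nilpotent Higgs sheaves of rank $r$ and degree $d$ on $X$ form a stack $\bLambda_{r,d}$, the global nilpotent cone, which is Lagrangian in the stack of all Higgs sheaves by a theorem of Laumon~\cite{Laumon}. Following Schiffmann~\cite{Schiffmann} and Mozgovoy--Schiffmann~\cite{MS}, one cuts it into cells according to the Jordan type, which records the ranks and degrees of the iterated images of the Higgs field.

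In~\cite{Bozec}, Bozec proves that the closures of these cells are the irreducible components of $\bLambda_{r,d}$. His main theorem says that, for $g\ge2$, a component meets the semistable locus if and only if no \emph{canonical} subsheaf, built from iterated kernels and images, is destabilizing. The proof goes through the existence theorem for semistable chains, which Bradlow, Garc\'ia-Prada, Gothen and Heinloth~\cite{BGGH} obtain by wall-crossing. A chain type meeting their conditions is produced by an algorithm on permutations, whose termination is proved by Mellit, and one concludes by counting the attracting cells of the $\mathbb C^*$-action. The enumeration of the semistable components is also the subject of a recent preprint of Seroux~\cite{Seroux}, which we have seen only in part and do not use.

The purpose of this paper is to prove Bozec's criterion, Theorem~\ref{main}, without any of these tools. We deduce it from Theorem~\ref{HN}: at the generic point of any component, the Harder--Narasimhan filtration consists of canonical subsheaves. We write Jordan types as multisets, so that canonical subsheaves correspond to submultisets. A step of the filtration that lies in the image of the Higgs field, or contains its kernel, is handled by induction on the rank. For any other step, we merge its type with that of the quotient. This gives a second component, to which an induction applies, and whose generic point has a step and a quotient of the same two types. But the extensions in question form an irreducible stack, so they cannot dominate two components.

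The idea that a component is determined by the pieces of its generic Harder--Narasimhan filtration comes from the work of Baumann, Kamnitzer and Tingley on preprojective algebras~\cite{BKT}; see also Crawley-Boevey and Schr\"oer~\cite{CBS}. Merging types imitates the classical fact that the conjugate Jordan partition of a generic extension of two nilpotent operators is the union of theirs (cf.~\cite[Chapter II]{Macdonald}). Our induction uses a variant of the order on Jordan types of Sala and Schiffmann~\cite{SS}. Their order also supports an extremal argument in~\cite{Bozec}, which matches Jordan cells with attracting cells once the criterion is known. We do not reprove that matching.

The only outside inputs are the standard facts of Section~\ref{s:background}. In particular the description of all components, Corollary~\ref{components}, is proved again in Section~\ref{s:cells}. The criterion is proved in Section~\ref{s:semistable}, and Section~\ref{s:polygon} records what the proof gives for unstable components.

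\section{Background on sheaves and their extensions}\label{s:background}

\subsection{Coherent sheaves}\label{ss:coh}

The curve $X$ is connected and the base field $\Bbbk$ is algebraically closed. (For a geometrically connected curve over any field, the cells below are defined over that field, and Corollary~\ref{components} and Theorem~\ref{main} follow by base change.) Let $\Omega$ be a canonical divisor and $l=2g-2$. The class $[\cF]=(\rk\cF,\deg\cF)$ of a coherent sheaf belongs to
\[
\HH=\{(r,d)\in\ZZ^2\mid r>0,\text{ or }r=0\text{ and }d\ge0\},
\]
the set of nonnegative elements of $\ZZ^2$ for the lexicographic order. We put $(r,d)(p)=(r,d+pr)$, and $\mu(r,d)=d/r\in\mathbb Q\cup\{\infty\}$ for a nonzero class. The Euler form is
\[
\langle(r,d),(r',d')\rangle=(1-g)rr'+rd'-r'd.
\]

A \emph{vector bundle stack} over a base $B$ is locally the quotient $[V^1/V^0]$ defined by a map of vector bundles $V^0\to V^1$. It is smooth and surjective over $B$ with irreducible fibres, so it is irreducible if $B$ is. We use two classical facts; see~\cite[Appendix]{Hoffmann} and~\cite[\S3]{GHS}.
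\begin{itemize}
\item For $a\in\HH$, the stack of coherent sheaves of class $a$ is smooth and irreducible, of dimension $-\langle a,a\rangle$.
\item If $\cA,\cB$ are flat families of sheaves of classes $a,b$ over $B$, the extensions $0\to\cB\to\cE\to\cA\to0$ form a vector bundle stack over $B$ of relative dimension $-\langle a,b\rangle$. Here $V^0\to V^1$ computes $R\Hom(\cA,\cB)$.
\end{itemize}

\subsection{Higgs sheaves}\label{ss:higgs}

Higgs sheaves $(\cF,\theta\colon\cF\to\cF(\Omega))$ form an abelian category, whose morphism spaces we denote by $\Hom_\theta$. We usually omit $\theta$ from the notation. A Higgs sheaf $\cF$ is \emph{semistable} if $\mu(\cU)\le\mu(\cF)$ for all nonzero Higgs subsheaves $\cU$. This is an open condition on the stack of Higgs sheaves.

Let $\cG,\cQ$ be Higgs sheaves with $\cQ$ locally free. Extensions $0\to\cG\to\cF\to\cQ\to0$ of Higgs sheaves are governed by the complex
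\begin{equation}\label{complex}
\mathcal Hom(\cQ,\cG)\longrightarrow\mathcal Hom(\cQ,\cG)(\Omega),\qquad f\longmapsto\theta f-f\theta,
\end{equation}
placed in degrees $0$ and $1$; see~\cite[Theorem 5.1]{GK}. Indeed, after choosing local splittings of the underlying sheaves, an extension is a \v Cech $1$-cocycle of~\eqref{complex}, and an isomorphism of extensions is a $0$-cochain. The same holds in families. By Serre duality on $X$, the second hypercohomology group of~\eqref{complex} is dual to
\[
\ker\{\Hom(\cG,\cQ)\to\Hom(\cG,\cQ(\Omega))\}=\Hom_\theta(\cG,\cQ).
\]

\subsection{Destabilizing subsheaves}

For a real number $\nu$, put $\deg_\nu(r,d)=d-\nu r$. If $\nu$ is irrational, this additive function is injective on $\ZZ^2$. The following is the usual construction of the steps of the Harder--Narasimhan filtration.

\begin{lemma}\label{max}
Let $\cF$ be a Higgs sheaf and let $\nu$ be irrational. There is a unique Higgs subsheaf $\cG=\cF_{>\nu}$ maximizing $\deg_\nu$. The quotient $\cQ=\cF/\cG$ is locally free, its Higgs subsheaves have $\deg_\nu\le0$, and $\Hom_\theta(\cG,\cQ)=0$.
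\end{lemma}

\begin{proof}
Subsheaves of $\cF$ have finitely many ranks and their degrees are bounded above, so the maximum is attained. If $\cG$ and $\cG'$ attain it, then by additivity so do $\cG\cap\cG'$ and $\cG+\cG'$. These two then have the same class, whence $\cG=\cG'$. By maximality, Higgs subsheaves of $\cQ$ have $\deg_\nu\le0$ and Higgs quotients of $\cG$ have $\deg_\nu\ge0$. So the torsion of $\cQ$ is zero, and so is the image of any Higgs morphism $\cG\to\cQ$.
\end{proof}

\section{Jordan types and Jordan cells}\label{s:cells}

\subsection{Types as multisets}

For a Higgs subsheaf $\cU\subseteq\cF$, we abbreviate the Higgs subsheaves $\theta(\cU)(-\Omega)$ and $\theta^{-1}(\cU(\Omega))$ of $\cF$ to $\theta\cU$ and $\theta^{-1}\cU$. Put $\cF_k=\theta^k\cF$. Assume that $\cF$ is nilpotent, and let $s$ be minimal with $\cF_s=0$. The \emph{Jordan type} of $\cF$ is the sequence $\balpha=(\alpha_1,\dots,\alpha_s)$ in $\HH$, with $\alpha_s\ne0$, where $\alpha_k$ is the class of the kernel of the surjection
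\[
\theta\colon(\cF_{k-1}/\cF_k)((k-1)\Omega)\longrightarrow(\cF_k/\cF_{k+1})(k\Omega).
\]
We will work instead with the classes
\begin{equation}\label{vk}
v_k=[\ker\theta\cap\cF_{k-1}]=[\cF_{k-1}]-[\cF_k](l).
\end{equation}
They satisfy $v_k-v_{k+1}=\alpha_k((1-k)l)$. So giving $\balpha$ amounts to giving a sequence $v_1\ge\dots\ge v_s>0$, that is, a finite multiset $\bv$ of elements of $\HH\setminus\{0\}$. We call $\bv$ the \emph{type} of $\cF$, and always list its entries in nonincreasing order. The type of $\cF_1$ is $(v_2,\dots,v_s)$. The ranks
\[
n_k=\rk v_k=\rk(\cF_{k-1}/\cF_k)
\]
form a partition of $\rk\cF$, possibly followed by zeros, which we call the \emph{shape} of $\bv$.

Define the \emph{size} of $\bv$ by
\begin{equation}\label{size}
|\bv|=\sum_kv_k((k-1)l)=\sum_kv_k+\Big(0,\ l\sum_{j<k}\min(n_j,n_k)\Big).
\end{equation}
By~\eqref{vk} we have $[\cF]=|\bv|$, and more generally
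\begin{equation}\label{imker}
[\cF_j]=|(v_{j+1},\dots,v_s)|,\qquad[\ker\theta^j]=|(v_1,\dots,v_j)|.
\end{equation}
Each of these two sequences of classes determines $\bv$.

To a type $\bu$ we attach the increasing bijection $\tau_\bu$ of $\HH\setminus\{0\}$ given by
\[
\tau_\bu(n,p)=\Big(n,\ p+l\sum_{u\in\bu}\min(n,\rk u)\Big),
\]
and we apply it to types entry by entry. Writing $\sqcup$ for the union of multisets, with multiplicities added, the second expression in~\eqref{size} gives
\begin{equation}\label{union}
|\bu\sqcup\bw|=|\bu|+|\tau_\bu\bw|.
\end{equation}

\subsection{Canonical subsheaves}\label{ss:canonical}

Let $\cF$ have type $\bv$. For $S\subseteq\{1,\dots,s\}$, let $S^c$ be the complement of $S$ and $\bv_S=(v_k)_{k\in S}$. We define the \emph{canonical} Higgs subsheaves $\cF^S$ by induction on $s$, starting from $0^\varnothing=0$. Index the type of $\cF_1$ by $\{2,\dots,s\}$, and put
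\begin{equation}\label{recursion}
\cU=(\cF_1)^{S\setminus\{1\}},\qquad
\cF^S=\begin{cases}\cU&\text{if }1\notin S,\\ \theta^{-1}\cU&\text{if }1\in S.\end{cases}
\end{equation}
Thus $\cF^\varnothing=0$ and $\cF^{\{1,\dots,s\}}=\cF$.

\begin{lemma}\label{subquot}
The type of $\cF^S$ is $\bv_S$, and the type of $\cF/\cF^S$ is $\tau_{\bv_S}\bv_{S^c}$.
\end{lemma}

\begin{proof}
Since $[\theta^{-1}\cU]=v_1+[\cU](l)$, induction gives $[\cF^S]=|\bv_S|$. Next we have
\[
\theta\cF^S=\cF^{S\setminus\{\min S\}}\quad(S\ne\varnothing),\qquad
\theta^{-1}\cF^S=\cF^{S\cup\{\min S^c\}}\quad(S^c\ne\varnothing).
\]
The first identity reads $\theta\theta^{-1}\cU=\cU$ if $1\in S$, and holds by induction otherwise. The second is the definition if $1\notin S$. Otherwise it follows by induction from $\theta^{-1}\cF^S=\theta^{-1}(\cF_1\cap\theta^{-1}\cU)$.

By the first identity, $[\theta^j\cF^S]$ is the size of $\bv_S$ deprived of its first $j$ entries. By the second and~\eqref{union}, the kernel of $\theta^j$ on $\cF/\cF^S$ has class $|\bv_S\sqcup\bw|-|\bv_S|=|\tau_{\bv_S}\bw|$, where $\bw$ consists of the first $j$ entries of $\bv_{S^c}$. As $\tau_{\bv_S}$ is increasing, both claims follow from~\eqref{imker}.
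\end{proof}

Here is the dictionary with~\cite{Bozec}. The tableau $T_s$ has boxes $(k,i)$ for $1\le i\le k\le s$, where the column $k$ is counted from the right and the row $i$ from the bottom. The box $(k,i)$ carries the class $\alpha_k((i-k)l)$. For a region $R\subseteq T_s$, let $[R]$ be the sum of the classes of its boxes, and $\mu^\balpha(R)=\mu([R])$. A region is \emph{canonical} if it is stable, inside $T_s$, under the moves from $(k,i)$ to $(k+1,i)$, $(k,i-1)$ and $(k-1,i-1)$. This means that
\[
R=\{(k,i)\mid 1\le i\le t,\ k_i\le k\le s\}
\]
for a unique subset $S=\{k_1<\dots<k_t\}$ of $\{1,\dots,s\}$. The $i$-th row of $R$ sums to $v_{k_i}((i-1)l)$, so
\begin{equation}\label{dictionary}
[R]=|\bv_S|=[\cF^S].
\end{equation}

\subsection{The components}

Let $\bv$ be a type of size $(r,d)$. The \emph{Jordan cell} $\bLambda_\bv\subseteq\bLambda_{r,d}$ classifies the families of Higgs sheaves of type $\bv$ for which all $\cF/\cF_k$ are flat over the base. In such a family the kernels and images of the $\theta^k$ are flat and commute with base change. By flattening stratification, the cells form a locally finite partition of $\bLambda_{r,d}$ into locally closed substacks. The next statement is a recursive form of the fibrations in~\cite{Schiffmann,MS} and of the dimension count in~\cite{Bozec}.

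\begin{proposition}\label{cells}
The stack $\bLambda_\bv$ is smooth and irreducible of dimension $(g-1)r^2$. If $s\ge1$, the map $\bLambda_\bv\to\bLambda_{(v_2,\dots,v_s)}$, $\cF\mapsto\cF_1$, is surjective.
\end{proposition}

\begin{proof}
We use induction on $s$; for $s=0$ the cell is a point. Let $(\cE,\phi)$ be a family in $\bLambda_{(v_2,\dots,v_s)}$, and let $\cN',\cI,\cC$ be the kernel, image and cokernel of $\phi\colon\cE\to\cE(\Omega)$. Then $[\cN']=v_2$ and $[\cC]=v_2+(0,l(r-n_1))$. A point of $\bLambda_\bv$ above $\cE$ is an extension
\[
0\to\cN\to\cF\xrightarrow{\ p\ }\cE(\Omega)\to0,\qquad[\cN]=v_1,
\]
together with an injection $\iota\colon\cE\to\cF$ such that $p\iota=\phi$; the Higgs field is $\iota(\Omega)\circ p$. A map $\iota$ with $p\iota=\phi$ is injective exactly when its restriction $\cN'\to\cN$ is. So these data are obtained by choosing in turn:
\begin{enumerate}
\item a sheaf $\cA$ of class $v_1-v_2=\alpha_1$;
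\item an extension $0\to\cN'\to\cN\to\cA\to0$;
\item an extension $\cF$ of $\cE(\Omega)$ by $\cN$, and an isomorphism of its restriction to $\cI$ with the pushout of $0\to\cN'\to\cE\to\cI\to0$ along $\cN'\to\cN$.
\end{enumerate}
Over an affine base $\Ext^2(\cC,\cN)=0$, so a choice in (3) exists. Subtracting it identifies all choices with the extensions of $\cE(\Omega)$ by $\cN$ equipped with a splitting over $\cI$, that is, with the extensions of $\cC$ by $\cN$. By \S\ref{ss:coh}, each step is therefore smooth and surjective with irreducible fibres. The total relative dimension is
\begin{align*}
-\langle\alpha_1,\alpha_1\rangle-\langle\alpha_1,v_2\rangle-\langle[\cC],v_1\rangle
&=-\langle v_1+(0,l(r-n_1)),v_1\rangle\\
&=(g-1)\big(r^2-(r-n_1)^2\big).\qedhere
\end{align*}
\end{proof}

\begin{corollary}[Bozec]\label{components}
The map $\bv\mapsto\overline{\bLambda_\bv}$ is a bijection from the types of size $(r,d)$ to the irreducible components of $\bLambda_{r,d}$.
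\end{corollary}

\begin{proof}
The cells are irreducible and form a locally finite partition. They all have the same dimension, so none lies in the closure of another.
\end{proof}

We call a nilpotent Higgs sheaf, defined over an algebraically closed extension of $\Bbbk$, \emph{generic} if it represents the generic point of its cell. By Proposition~\ref{cells}, if $\cF$ is generic then so is $\cF_1$.

\section{The semistability criterion}\label{s:semistable}

A Jordan type is \emph{semistable} if the corresponding component meets the semistable locus. By openness, this says that its generic Higgs sheaf is semistable, and these types index the irreducible components of $\bLambda_{r,d}^{\mathrm{sst}}$. This section is devoted to the following result, due to Bozec~\cite[Theorem 3.1]{Bozec} for $g\ge2$.

\begin{theorem}\label{main}
Let $g\ge1$ and $r>0$. A Jordan type $\balpha$ of size $(r,d)$ is semistable if and only if $\mu^\balpha(R)\le d/r$ for all canonical regions $\varnothing\ne R\subsetneq T_s$.
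\end{theorem}

By~\eqref{dictionary}, the condition says that $\mu(|\bu|)\le\mu(|\bv|)$ for all nonempty submultisets $\bu\subseteq\bv$. We need two lemmas on generic Higgs sheaves. The first is the analogue of the principle from~\cite{BKT} recalled in the introduction.

\begin{lemma}\label{unique}
Let $\nu$ be irrational. The type of a generic Higgs sheaf $\cF$ is determined by the types $\bu$ of $\cF_{>\nu}$ and $\bw$ of $\cF/\cF_{>\nu}$.
\end{lemma}

\begin{proof}
Let $B\subseteq\bLambda_\bu\times\bLambda_\bw$ be the locus of pairs $(\cG,\cQ)$ with $\cQ$ locally free and $\Hom_\theta(\cG,\cQ)=0$. By \S\ref{ss:higgs}, the last condition is the vanishing of the second hypercohomology of~\eqref{complex}. So $B$ is open. It is nonempty by Lemma~\ref{max}, hence irreducible. Locally on $B$, the derived direct image of~\eqref{complex} is a complex of vector bundles $V^0\to V^1$. The Higgs extensions of $\cQ$ by $\cG$ thus form a vector bundle stack over $B$, and the closure $Z$ of its image in the nilpotent cone is irreducible.

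By Lemma~\ref{max}, $Z$ contains $\cF$, which is the generic point of an irreducible component. So this component is $Z$, which depends only on $\bu$ and $\bw$.
\end{proof}

\begin{lemma}\label{free}
Let $\cF$ be generic of positive rank, with shape $n_1=\dots=n_m>n_{m+1}\ge\cdots$. Then $\cF/\cF_m$ is locally free.
\end{lemma}

\begin{proof}
The condition is open in the cell, so one example of Jordan type $\balpha$ suffices. Note that $m$ is the first index with $\rk\alpha_m>0$. Any sequence of maps $\cL_1\to\cL_2\to\cdots\to\cL_t$ defines a Higgs sheaf $\bigoplus_i\cL_i((1-i)\Omega)$, and Jordan types $\balpha$ add termwise under direct sums. An entry $\alpha_k$ of positive rank with $k>m$ is realized by the sequence $\cA=\dots=\cA$ with $k$ terms, where $\cA$ is a vector bundle of class $\alpha_k$. The cokernel of $\theta^m$ is then locally free. We may therefore assume that $\rk\alpha_k=0$ for all $k\ne m$.

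Put $b_j=\sum_{k\ge j}\alpha_k$ and fix $x\in X$. Choose a sequence
\[
\cL_1\subseteq\dots\subseteq\cL_m\twoheadrightarrow\cL_{m+1}\twoheadrightarrow\dots\twoheadrightarrow\cL_s
\]
as follows. For $i\le m$, $\cL_i$ is a vector bundle of class $b_{m+1-i}$, and the inclusions are isomorphisms at $x$. For $i>m$, $\cL_i=\mathcal O/\mathcal O(-e_ix)$, where $b_i=(0,e_i)$. The image of $\cL_{i-j}$ in $\cL_i$ is $\cL_{i-j}$ if $j<i\le m$, and is all of $\cL_i$ if $i>\max(j,m)$. For the associated Higgs sheaf $\cE$, the class $[\cE_{j-1}/\cE_j]((j-1)l)$ is therefore
\[
[\cL_1]+\sum_{i=1}^{m-j}[\cL_{i+1}/\cL_i]=b_j\quad\text{if }j\le m,\qquad[\cL_j]=b_j\quad\text{if }j>m.
\]
So $\cE$ has Jordan type $\balpha$, and $\cE/\cE_m=\bigoplus_{i\le m}\cL_i((1-i)\Omega)$ is locally free.
\end{proof}

\begin{theorem}\label{HN}
Let $g\ge1$. If $\cF$ is generic and $\nu$ is irrational, then $\cF_{>\nu}$ is a canonical subsheaf of $\cF$.
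\end{theorem}

\begin{proof}
We use induction on $r=\rk\cF$ and, for fixed $r$, on the shape, the finitely many partitions of $r$ being ordered lexicographically. All degrees and all $\nu$ are treated together. Let $\bv$ be the type of $\cF$, and put $\cG=\cF_{>\nu}$ and $\cQ=\cF/\cG$. If $r=0$ then $\cG=\cF$. So assume $r>0$; then $\cF_1$ is generic of smaller rank.

If $\cG\subseteq\cF_1$, then $\cG=(\cF_1)_{>\nu}$. If $\cG\supseteq\ker\theta$, then $\cG=\theta^{-1}\big((\cF_1)_{>\nu-l}\big)$. Indeed, the Higgs subsheaves containing $\ker\theta$ are the $\theta^{-1}\cU$ with $\cU$ a Higgs subsheaf of $\cF_1$, and $\deg_\nu\theta^{-1}\cU=\deg_\nu v_1+\deg_{\nu-l}\cU$. In both cases $\cG$ is canonical, by induction and~\eqref{recursion}.

Suppose now that neither inclusion holds; we will reach a contradiction. Let $\bu$ and $\bw$ be the types of $\cG$ and $\cQ$, and let $\cE$ be a generic Higgs sheaf of type
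\[
\bv'=\bu\sqcup\tau_\bu^{-1}\bw.
\]
The shape of $\bv'$ is the union of the shapes of $\bu$ and $\bw$, so $\cE$ has rank $r$.

\smallskip
\emph{Step 1: the shape of $\bv'$ is smaller than that of $\bv$.} The latter starts with exactly $m$ parts equal to $n_1$, for some $m\ge1$. Since $\ker\theta\not\subseteq\cG$ and $\cQ$ is locally free, we have $\rk(\cG\cap\ker\theta)<n_1$. So all ranks in $\bu$ are less than $n_1$. The ranks in $\bw$ are at most $\rk(\cQ/\cQ_1)\le\rk(\cF/\cF_1)=n_1$. Since $\cG\not\subseteq\cF_m$, Lemma~\ref{free} shows that the first $m$ of them add up to
\[
\rk(\cQ/\cQ_m)=\rk\big(\cF/(\cF_m+\cG)\big)<\rk(\cF/\cF_m)=mn_1.
\]
So the shape of $\bv'$ has no part above $n_1$, and fewer than $m$ parts equal to $n_1$.

\smallskip
\emph{Step 2: $\cE_{>\nu}$ and $\cE/\cE_{>\nu}$ have types $\bu$ and $\bw$.} Choose $S$ with $\bv'_S=\bu$. By Lemma~\ref{subquot}, $\cE^S$ and $\cE/\cE^S$ have types $\bu$ and $\bw$, so it suffices to show that $\cE_{>\nu}=\cE^S$. By Step 1 and induction, $\cE_{>\nu}$ is canonical. Its type is thus $\ba\sqcup\tau_\bu^{-1}\bb$ for some submultisets $\ba\subseteq\bu$ and $\bb\subseteq\bw$. By~\eqref{union},
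\begin{align*}
\deg_\nu\cE_{>\nu}&=\deg_\nu|\ba|+\deg_\nu|\tau_\ba\tau_\bu^{-1}\bb|\\
&\le\deg_\nu|\ba|+\deg_\nu|\bb|\\
&\le\deg_\nu|\bu|=\deg_\nu\cE^S.
\end{align*}
The first inequality holds because $l\ge0$, so that $\tau_\ba\tau_\bu^{-1}$ preserves ranks and does not raise degrees. For the second, $|\ba|$ and $|\bb|$ are classes of Higgs subsheaves of $\cG$ and $\cQ$ by Lemma~\ref{subquot}, so Lemma~\ref{max} gives $\deg_\nu|\ba|\le\deg_\nu|\bu|$ and $\deg_\nu|\bb|\le0$. Hence $\cE^S$ maximizes $\deg_\nu$, and $\cE^S=\cE_{>\nu}$ by uniqueness.

\smallskip
Step 2 and Lemma~\ref{unique} give $\bv'=\bv$, which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cF$ be generic of Jordan type $\balpha$. By~\eqref{dictionary}, the class of a canonical region is the class of a Higgs subsheaf of $\cF$, so the inequalities are necessary. Conversely, suppose that $\cF$ has a Higgs subsheaf $\cU$ with $\mu(\cU)>d/r$. Choose an irrational $\nu$ with $d/r<\nu<\mu(\cU)$. Then $\deg_\nu\cF_{>\nu}\ge\deg_\nu\cU>0$, so $\cF_{>\nu}$ is nonzero and has slope greater than $d/r$. By Theorem~\ref{HN} and~\eqref{dictionary}, its class is that of a canonical region $R$. This region is neither empty nor all of $T_s$, and $\mu^\balpha(R)>d/r$.
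\end{proof}

\section{The generic Harder--Narasimhan polygon}\label{s:polygon}

Theorem~\ref{HN} also applies to the unstable components. It shows that their generic Harder--Narasimhan polygon is the upper convex hull of the points $|\bu|$, $\bu\subseteq\bv$. In terms of support functions, this reads as follows.

\begin{corollary}
Let $g\ge1$ and let $\cF$ be generic of type $\bv$. For every real $\nu$, the maximum of $\deg_\nu$ on the Higgs subsheaves of $\cF$ is $\max_{\bu\subseteq\bv}\deg_\nu|\bu|$.
\end{corollary}

\begin{proof}
For irrational $\nu$, combine Theorem~\ref{HN} and Lemma~\ref{subquot}. Both sides are maxima of finitely many affine functions of $\nu$, so the equality extends by continuity.
\end{proof}

\begin{example}
Take $(r,d)=(2,1)$. A type with an entry of rank $0$ is unstable, and the type with the single entry $(2,1)$ is semistable. The remaining types are $((1,p_1),(1,p_2))$ with $p_1\ge p_2$ and $p_1+p_2+l=1$, so that $p_1\ge2-g$. Their generic polygon is the upper hull of $(0,0)$, $(1,p_1)$ and $(2,1)$, which is a segment exactly when $p_1\le0$. We recover the $g$ components of $\bLambda_{2,1}^{\mathrm{sst}}$.
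\end{example}

\end{document}
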